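\documentclass[12pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\frakB}{\mathfrak B}
\newcommand{\scrB}{\mathscr B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfc}{\mathsf c}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfv}{\mathbf v}
\newcommand{\slow}{\mathrm{slow}}
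\newcommand{\fast}{\mathrm{fast}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\STEP}[1]{\smallskip\noindent{\itshape #1}}

\begin{document}

\title{Periodic patterns instead of steady states:\\
EDP-convergence for reaction-cross-diffusion systems\\
in thin membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin layer with small mobility and fast reactions acts on the surrounding
medium through a transmission condition. We derive the gradient structure of
this condition for systems of reaction-cross-diffusion equations with bounded
densities, in any space dimension and without convexity of the dissipation
functional. We prove convergence in the sense of the \emph{energy-dissipation
principle} and show that the limit is always a gradient system. Its
dissipation potential is given by a cell problem for patterns that are periodic
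in time and along the membrane. The effective transmission law consists exactly
of the mean fluxes of the statistical steady states of the layer. The
saddle-point formula based on non-equilibrium steady states is confirmed
whenever a global saddle point exists. In general it is false, and it fails
already for scalar diffusion through two layers.
\end{abstract}

\section{Introduction}

\subsection{Gradient systems and their limits}

A gradient system (GS) consists of a state space, an energy $\mathcal E$, and a
dissipation potential $\mathcal R$, which means that $\mathcal R(u,\cdot)$ is
convex, nonnegative, and zero at the origin. With the Legendre transform
$\mathcal R^*$, it generates the equation
$\dot u\in\pl_\xi\mathcal R^*(u,-\mathrm D\mathcal E(u))$. The
energy-dissipation principle (EDP) encodes this equation in the inequality
\[
\mathcal E(u(T))+\mfD(u)\le\mathcal E(u(0)),\qquad
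\mfD(u)=\int_0^T\!\Big(\mathcal R(u,\dot u)
+\mathcal R^*\big(u,-\mathrm D\mathcal E(u)\big)\Big)\dd t .
\]
A family of GS is called \emph{EDP-convergent} if the energies and the
dissipation functionals $\mfD_\eps$ $\Gamma$-converge, and if the limit $\mfD_0$
has the above form for some $\mathcal R_\eff$, see \cite{LMPR17,MMP21}. Such a
result contains more than the convergence of solutions, because it selects the
kinetic relation of the limit model.

\subsection{Thin membranes and the reduction via NESS}

The standard test case is a layer of thickness $\eps$ in which the mobility is
of order $\eps$. After stretching the layer to unit width one obtains a
slow-fast GS. The slow variable $U$ is the density in the bulk, the fast
variable $w$ is the profile in the layer, and the two communicate through the
values $b=(b_-,b_+)$ on the faces of the layer.

Mielke \cite{Mie23} proposed to eliminate $w$ by means of non-equilibrium steady
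states (NESS). Let $e$ and $\mathcal R_\fast$ be the energy and the dissipation
potential of the layer. From the B-function
$\frakB(w,\zeta)=\mathcal R_\fast^*(w,\zeta)-\mathcal R_\fast^*(w,-\mathrm De(w))$
he forms
\begin{equation}\label{eq:Bred}
\scrB_\red(b,\xi)=\sup_{w(0)=b_-,\ w(1)=b_+}\ \
\inf_{\zeta(0)=\xi_-,\ \zeta(1)=\xi_+}\frakB(w,\zeta).
\end{equation}
If the NESS are global saddle points with value $0$, then $\scrB_\red$ has
\emph{BER structure}, i.e.\ it is again the B-function of a GS. This GS is the
candidate for the limit, but the limit passage in \cite{Mie23} is formal.

Frenzel and Mielke \cite{FrM26} recently gave a proof for one scalar equation in
one space dimension. They assume that the mobility $m$ and the function
$1/(m(F'')^2)$, where $F$ is the energy density, are concave. Then $\mfD_\eps$ is
convex. Their lower bound needs only a convexity condition in a transformed
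variable, and they expect that convexity is not essential. Related limits for
linear equations are studied in \cite{LMPR17,FrL21,PeS23,HPS26}, and the
convergence of solutions for semilinear systems in \cite{NeJ07}.

Convexity is the tool that removes fast oscillations of $w$. It is lost for
general mobilities, for mixtures, and for nonlinear reactions. In these cases
the layer need not even become stationary. Indeed, a gel fed by two reservoirs is
the setting in which Turing patterns were first observed \cite{CDBD90}. Thus, two
questions arise. Is the limit still a GS? And is it still determined by
\eqref{eq:Bred}?

\subsection{Reduction via periodic patterns}

We show that the answer to the first question is yes and the answer to the
second is no. We allow for $N$ species, cross-diffusion, reactions with the
cosh-type gradient structure, layered coefficients, and any dimension $d\ge1$.
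Our assumptions cover Maxwell--Stefan mixtures with mass-action kinetics and
arbitrary continuous, positive friction and reaction coefficients.

The main result, Theorem \ref{th:EDP}, states that $\mfD_\eps$ $\Gamma$-converges
and that \eqref{eq:Bred} has to be replaced by
\begin{equation}\label{eq:I.Beff}
\scrB_\eff(b,\xi)=\sup_{\bfw}\Big(\langle\xi,\text{mean flux of }\bfw\rangle
-\text{mean dissipation of }\bfw\Big).
\end{equation}
Here $\bfw$ runs through all patterns in the layer that are periodic, with
arbitrary period, in the fast time and in the stretched tangential variables.
Constant patterns give back $\scrB_\red$. By Theorem \ref{th:BER}, the function
$\scrB_\eff$ always has BER structure. No saddle point, and no uniqueness or
stability of NESS, is required. Theorem \ref{th:Stat} identifies the resulting
transmission law with the averaged dynamics of the layer.

The relation to \cite{Mie23} is described by
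\[
\sup_w\inf_\zeta\frakB\ \le\ \scrB_\eff\ \le\ \inf_\zeta\sup_w\frakB ,
\]
see Proposition \ref{pr:Sandwich}. Hence, \eqref{eq:Bred} is correct whenever a
global saddle point exists. Theorem \ref{th:Counter} shows that the first
inequality can be strict for $N=d=1$ and without reactions, although the layer
then simply relaxes to its unique steady state.

We emphasize two restrictions. The densities take values in a compact set, so
that our theorem does not contain the result of \cite{FrM26}, where they may be
unbounded. Moreover, the membrane is flat.

\subsection{Origin of the methods and plan of the paper}

That time-periodic paths may transport mass more cheaply than stationary ones is
known from current fluctuations on rings and graphs, see
\cite{BoD05,BDGJL06,GaR20}. The stationary cell problem for one species goes back
to \cite{BoD04}. For ordinary differential equations, the replacement of steady
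states by invariant measures or long-time averages is classical
\cite{Gai92,ArV96}. Cell formulas with arbitrary period and De Giorgi's choice of
a good cutoff layer come from nonconvex homogenization \cite{Mul87,BFL00}, and our
use of sliding windows follows the idea of \cite{AlM01}. The new points are the
coupling to a bulk whose traces have no useful time regularity, the degeneracy of
the mobility, and the gradient structure of the limit.

Section \ref{se:Model} contains the model and the main results. Section
\ref{se:Cell} analyzes the cell problem, and Section \ref{se:EDP} proves
EDP-convergence. Section \ref{se:NESS} compares the limit with the NESS theory.
Appendix \ref{se:App} recalls two classical tools and verifies our assumptions
for Maxwell--Stefan mixtures.

\section{The membrane model and its limit}\label{se:Model}

\subsection{The slow-fast gradient system}

Let $\Sigma=(\R/\mathbb Z)^{d-1}$, which is a point for $d=1$. We write
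$x=(x',y)$ and set
\[
\Omega=\Sigma\times{]{-}1,2[},\quad \Omega_\fast=\Sigma\times{]0,1[},\quad
\Omega_\slow=\Omega\setminus\overline{\Omega_\fast},\quad
\Sigma_T={]0,T[}\times\Sigma .
\]
The densities $u$ take values in a compact convex set $A\subset\R^N$ with
nonempty interior $A^\circ$. Gradients and fluxes are $N{\times}d$ matrices. We
split a flux $j=(j',j_y)$ into its tangential and normal parts, and $a\,e_y$
denotes the flux $(0,a)$.

The data are an energy density $F(u)$, a mobility $M(y,u)\in\R^{N\times N}$, and
finitely many (possibly no) reactions in the membrane. The reactions have
activities $\sigma_k(y,u)$ and stoichiometric vectors $\gamma_k$, which form the
columns of a matrix $\Gamma$. Let $\sfC^*(\zeta)=4\cosh(\zeta/2)-4$ and let
$\sfC$ be its Legendre transform. We put
\[
G=F''MF'',\qquad h_k=\sigma_k\sfC^*(\gamma_k{\cdot}F'),\qquad
D=MF'',\qquad \mathsf r_k=-\sigma_k(\sfC^*)'(\gamma_k{\cdot}F').
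\]

The physical membrane has thickness $\eps$, mobility $\eps M$, and activities
$\sigma_k/\eps$. After stretching it to $\Omega_\fast$, and with
$\nabla_\eps=(\eps\nabla_{x'},\pl_y)$, the equations read
\begin{equation}\label{eq:PDE}
\pl_tu=\DIV(D\nabla u)\ \text{ in }\Omega_\slow,\qquad
\eps\pl_tu=\DIV_\eps(D\nabla_\eps u)+\Gamma\mathsf r(y,u)\ \text{ in }\Omega_\fast .
\end{equation}
The density and the normal flux are continuous at $y=0,1$, and there is no flux
at $y=-1,2$. The energy is
\[
\mathcal E_\eps(u)=E(u|_{\Omega_\slow})+\eps\int_{\Omega_\fast}F(u)\dd x
\quad\text{with }E(U)=\int_{\Omega_\slow}F(U)\dd x .
\]

As usual we write $\mfD_\eps$ in terms of fluxes. The density of
$\mathcal R+\mathcal R^*$ in the bulk and in the membrane is
\begin{align*}
\ell_\slow(y,u,p,j)&=\tfrac12\,j{:}M^{-1}j+\tfrac12\,p{:}Gp,\\
\ell(y,u,p,j,r)&=\ell_\slow(y,u,p,j)
+\sum\nolimits_k\big(\sigma_k\sfC(r_k/\sigma_k)+h_k\big),
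\end{align*}
respectively. For $u\in\pl A$ we define both as lower semicontinuous (lsc)
envelopes. For $u\in L^2(0,T;H^1(\Omega;A))$ let
\begin{equation}\label{eq:Deps}
\mfD_\eps(u)=\inf_{j,r}\int_0^T\!\Big(\int_{\Omega_\slow}\!\!\ell_\slow(y,u,\nabla u,j)\dd x
+\int_{\Omega_\fast}\!\!\ell(y,u,\nabla_\eps u,j,r)\dd x\Big)\dd t .
\end{equation}
The infimum is taken over all $(j,r)\in L^2\times L^1$ such that
\begin{equation}\label{eq:CEeps}
\int_0^T\!\!\int_{\Omega_\slow}\!\!\big(u{\cdot}\pl_t\phi+j{:}\nabla\phi\big)
+\int_0^T\!\!\int_{\Omega_\fast}\!\!\big(\eps u{\cdot}\pl_t\phi+j{:}\nabla_\eps\phi
+\Gamma r{\cdot}\phi\big)=0
\end{equation}
for all Lipschitz functions $\phi$ that vanish at $t=0$ and $t=T$.

\subsection{Assumptions}

We assume that $[-1,2]$ consists of finitely many layers, with $0$ and $1$ among
their endpoints. Continuity in $y$ always means continuity on each closed layer.
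A modulus is a function $\omega\ge0$ with $\omega(0^+)=0$.

\begin{itemize}
\item[(A1)] $F\in C(A)\cap C^2(A^\circ)$, $F''>0$, and $F':A^\circ\to\R^N$ is onto.
\item[(A2)] For $u\in A^\circ$, the functions $M=M^\top>0$ and $\sigma_k>0$ are
continuous and bounded, and $G\ge cI$ with $c>0$. The functions $h_k$, $D$, and
$\mathsf r_k$ extend continuously to $u\in A$.
\item[(A3)] For each compact $A_0\subset A^\circ$ there is a modulus
$\omega=\omega(\delta)$ such that, for $u\in A^\circ$, $\bar u\in A_0$, small
$\delta>0$, and $u_\delta=(1{-}\delta)u+\delta\bar u$,
\begin{gather*}
M(y,u)\le(1{+}\omega)M(y,u_\delta),\qquad
\sigma_k(y,u)\le(1{+}\omega)\sigma_k(y,u_\delta),\\
G(y,u_\delta)\le(1{+}\omega)G(y,u),\qquad \delta^2G(y,u_\delta)\le\omega I .
\end{gather*}
\end{itemize}

Condition (A3) only restricts the behavior near $\pl A$. On any compact subset of
$A^\circ$ the functions $M$ and $\sigma_k$ may be changed arbitrarily, as long as
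they remain continuous and positive.

\begin{example}[Reactive Maxwell--Stefan mixtures]\label{ex:MS}
Let $u_0=1-\sum_{i=1}^Nu_i$ and $j_0=-\sum_{i=1}^Nj_i$. Take
$A=\{u_0,\dots,u_N\ge0\}$, $F(u)=\sum_{i=0}^Nu_i\log(u_i/u_i^*)$ with $u_i^*>0$,
and
\[
j{\cdot}M^{-1}j=\sum_{0\le i<l\le N}f_{il}(y,u)\,u_iu_l
\Big(\frac{j_i}{u_i}-\frac{j_l}{u_l}\Big)^2,\qquad
\sigma_k=a_k(y,u)\,(u/u^*)^{(\alpha_k+\beta_k)/2}.
\]
Here $\alpha_k,\beta_k\in\mathbb N_0^{N+1}$ have the same sum of entries,
$\gamma_k$ consists of the entries $1,\dots,N$ of $\beta_k-\alpha_k$, and
$f_{il},a_k$ are continuous and positive for $u\in A$. Then
$\mathsf r_k=a_k\big((u/u^*)^{\alpha_k}-(u/u^*)^{\beta_k}\big)$ is the mass-action
rate, and (A1)--(A3) hold, see Appendix \ref{se:App}. For $N=1$ we obtain every
mobility of the form $M=u(1{-}u)/f(y,u)$.
\end{example}

We abbreviate $q=(p,j,r)$ and $\Theta(q)=|p|^2+|j|^2+\sum_k\sfC(r_k)$. This
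function is convex and superlinear.

\begin{lemma}[The integrand]\label{le:ell}
\textup{(a)} We have $\ell\ge c\,\Theta$ with some $c>0$. For $u$ in a compact
subset of $A^\circ$ we have $\ell\le C(1{+}\Theta)$.

\textup{(b)} For each compact $A_0\subset A^\circ$ and each $R>0$ there is a modulus
$\omega$ such that, for $u\in A$, $\bar u\in A_0$, and $|\bar p|\le R$,
\begin{equation}\label{eq:Contr}
\ell\big(y,u_\delta,(1{-}\delta)q+\delta(\bar p,0,0)\big)
\le(1{+}\omega(\delta))\,\ell(y,u,q)+\omega(\delta).
\end{equation}

\textup{(c)} $\ell$ is lsc in $(u,q)$, convex in $q$, and even in $(j,r)$.

The corresponding statements hold for $\ell_\slow$.
\end{lemma}

\begin{proof}
The function $\sigma\mapsto\sigma\sfC(r/\sigma)$ is nonincreasing, and
$\sfC(ar)\le a^2\sfC(r)$ for $a\ge1$ because $\sfC'$ is concave on $[0,\infty[$.
With (A2) this gives (a). For $u\in A^\circ$, part (b) follows from the same two
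facts, (A3), the uniform continuity of $h_k$, and Young's inequality for the term
containing $\bar p$. The left side of \eqref{eq:Contr} is continuous in
$(u,q)\in A\times\{q\}$, so the estimate passes to the envelope. Together with
lower semicontinuity it shows
$\ell(y,u,q)=\lim_{\delta\to0}\ell(y,u_\delta,(1{-}\delta)q)$, and (c) follows.
\end{proof}

We will often use the following consequence of (a) and Vitali's theorem:
\begin{equation}\label{eq:Vitali}
\parbox{0.86\textwidth}{if $u_n$ stays in a compact subset of $A^\circ$,
$(u_n,q_n)\to(u,q)$ in measure, and $\Theta(q_n)$ is equi-integrable, then
$\int\ell(y,u_n,q_n)\to\int\ell(y,u,q)$.}
\end{equation}
By Jensen's inequality this applies in particular to mollifications.

\subsection{The cell problem and the main results}

The fluxes $J=(J_-,J_+)$ through the two faces lie in
$\Y=\{J\in\R^{2N}: J_+{-}J_-\in\operatorname{ran}\Gamma\}$. They are paired with
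forces $\xi=(\xi_-,\xi_+)\in\R^{2N}$ by
$\langle\xi,J\rangle=\xi_+{\cdot}J_+-\xi_-{\cdot}J_-$. For functions $(j,r)$ of
$y\in{]0,1[}$ we define the \emph{port flux}
\[
\mathbb P(j,r)=\Big(\int_0^1\big(j_y-(1{-}y)\Gamma r\big)\dd y,\
\int_0^1\big(j_y+y\,\Gamma r\big)\dd y\Big)\in\Y .
\]
If $\pl_yj_y=\Gamma r$, then $\mathbb P(j,r)=(j_y(0),j_y(1))$. For the affine
function $\zeta$ with boundary values $\xi_\pm$ we always have
\begin{equation}\label{eq:Port}
\langle\xi,\mathbb P(j,r)\rangle=\int_0^1\big(j_y{\cdot}\pl_y\zeta
+\Gamma r{\cdot}\zeta\big)\dd y .
\end{equation}

The cell variable $s=(s_0,s')\in\R\times\R^{d-1}$ stands for $(t,x')/\eps$. In the
cell, $\nabla$ and $\DIV$ refer to $(s',y)$, and the continuity equation is
\begin{equation}\label{eq:CEcell}
\pl_{s_0}w+\DIV j=\Gamma r .
\end{equation}

\begin{definition}[Periodic patterns]
A \emph{pattern} for $b\in(A^\circ)^2$ is a solution $\bfw=(w,j,r)$ of
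\eqref{eq:CEcell} that is smooth in $s\in\R^d$ with values in
$H^1(0,1;A^\circ)\times L^2(0,1)\times L^2(0,1)$, is $S$-periodic in each $s_i$ for
some $S>0$, and satisfies $w=b_-$ at $y=0$ and $w=b_+$ at $y=1$. Its \emph{cost}
and its \emph{flux} are the averages over a period
\[
\sfc(\bfw)=\fint\!\int_0^1\ell(y,w,\nabla w,j,r)\dd y\dd s,\qquad
\sfJ(\bfw)=\fint\mathbb P(j,r)\dd s .
\]
\end{definition}

For $b\in(A^\circ)^2$ we set $\mu(b)=(F'(b_-),F'(b_+))$ and
\begin{gather*}
\sfM(b,J)=\inf\{\sfc(\bfw):\bfw\text{ is a pattern for }b\text{ with }\sfJ(\bfw)=J\},\\
\scrB_\eff(b,\xi)=\sup_{J\in\Y}\big(\langle\xi,J\rangle-\sfM(b,J)\big),\qquad
\sfR(b,J)=\sfM(b,J)-\sfM(b,0).
\end{gather*}
This is the precise meaning of \eqref{eq:I.Beff}. We will see that $\sfM$ is
continuous, and we extend it to $A^2\times\Y$ by its lsc envelope. Legendre
transforms and subdifferentials refer to the pairing $\langle\xi,J\rangle$.

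\begin{theorem}[BER structure]\label{th:BER}
Assume \textup{(A1)--(A3)} and let $b\in(A^\circ)^2$. Then $\sfR(b,\cdot)$ is an
even dissipation potential, and
\[
\sfM(b,J)=\sfR(b,J)+\sfR^*(b,-\mu(b)),\qquad
\scrB_\eff(b,\xi)=\sfR^*(b,\xi)-\sfR^*(b,-\mu(b)).
\]
In particular,
$\pl\sfR^*(b,-\mu(b))=\{J\in\Y:\sfM(b,J)+\langle\mu(b),J\rangle=0\}$.
\end{theorem}

For $U\in L^2(0,T;H^1(\Omega_\slow;A))$ let $b=(U|_{y=0},U|_{y=1})$ and
\begin{equation}\label{eq:D0}
\mfD_0(U)=\inf_{j,J}\Big(\int_0^T\!\!\int_{\Omega_\slow}\!\!\ell_\slow(y,U,\nabla U,j)
+\int_{\Sigma_T}\sfM(b,J)\Big).
\end{equation}
Here the infimum is taken over all $j\in L^2$ and $J\in L^1(\Sigma_T;\Y)$ with
\begin{equation}\label{eq:CE0}
\int_0^T\!\!\int_{\Omega_\slow}\!\!\big(U{\cdot}\pl_t\phi+j{:}\nabla\phi\big)
+\int_{\Sigma_T}\big\langle(\phi|_{y=0},\phi|_{y=1}),J\big\rangle=0
\end{equation}
for all $\phi$ as in \eqref{eq:CEeps}. For all other $U$ we set $\mfD_0(U)=\infty$.
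By Theorem \ref{th:BER}, $\mfD_0$ is the dissipation functional, written in terms
of fluxes, of the GS with energy $E$ and
\[
\mathcal R_\eff^*(U,\xi)=\int_{\Omega_\slow}\tfrac12\nabla\xi{:}M\nabla\xi\dd x
+\int_\Sigma\sfR^*\big(b,(\xi|_{y=0},\xi|_{y=1})\big)\dd x' .
\]

We write $u_\eps\to U$ if the restrictions of $u_\eps$ converge to $U$ in
$L^2({]0,T[}\times\Omega_\slow)$. No convergence is required in the membrane. The
energies converge trivially, since $|\mathcal E_\eps-E|\le C\eps$.

\begin{theorem}[EDP-convergence]\label{th:EDP}
Assume \textup{(A1)--(A3)} and let $\eps\to0$.

\textup{(a)} Every sequence with $\sup\mfD_\eps(u_\eps)<\infty$ has a convergent
subsequence.

\textup{(b)} If $u_\eps\to U$, then $\liminf\mfD_\eps(u_\eps)\ge\mfD_0(U)$.

\textup{(c)} If $\mfD_0(U)<\infty$, there are $u_\eps\to U$ with
$\mfD_\eps(u_\eps)\to\mfD_0(U)$.
\end{theorem}

\section{Analysis of the cell problem}\label{se:Cell}

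We first collect elementary properties of $\sfM$. Then we show that periodicity
can be replaced by free boundary conditions on large cubes, which is the key to
the lower bound. Finally we prove Theorem \ref{th:BER}.

\subsection{Elementary properties}

Two constructions are used throughout. The \emph{reference pattern}
\[
\bfw_{b,J}=\Big((1{-}y)b_-+yb_+,\ \big((1{-}y)J_-+yJ_+\big)e_y,\ \Gamma^+(J_+{-}J_-)\Big),
\]
where $\Gamma^+$ is the pseudo-inverse, is linear in $(b,J)$ and has flux $J$.
Second, let $\bfv=(v,j,r)$ solve \eqref{eq:CEcell} with $v=0$ at $y=0,1$, and let
$\chi=\chi(s)$ be Lipschitz. Then
\begin{equation}\label{eq:Cut}
T_\chi\bfv=\Big(\chi v,\ \chi j-e_y\int_0^y\big(\pl_{s_0}\chi\,v
+j'\nabla_{s'}\chi\big)\dd\tilde y,\ \chi r\Big)
\end{equation}
solves \eqref{eq:CEcell} as well. This correction is possible because $j_y$ is not
subject to boundary conditions. We also need the finite, even, convex function
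\[
\Theta_0(J)=\inf\Big\{\int_0^1\Theta(0,j_ye_y,r)\dd y:\ r\in L^2,\
\pl_yj_y=\Gamma r,\ (j_y(0),j_y(1))=J\Big\}\quad\text{on }\Y .
\]

\begin{lemma}[Properties of $\sfM$]\label{le:M}
On $(A^\circ)^2\times\Y$ the function $\sfM$ is upper semicontinuous, and it is
even and convex in $J$. Moreover $\sfM\ge c\,\Theta_0(J)$, and
$\sfM\le C(1{+}\Theta_0(J))$ locally uniformly in $b$.
\end{lemma}

\begin{proof}
Adding $\bfw_{\tilde b-b,\tilde J-J}$ to a pattern changes its data from $(b,J)$ to
$(\tilde b,\tilde J)$, and its cost changes continuously. This gives upper
semicontinuity. Evenness follows by reversing $s_0$ and the signs of $j$ and $r$.
For the lower bound we average \eqref{eq:CEcell} over $s$ and use Jensen's
inequality. For the upper bound we take $w$ affine and $(j,r)$ independent of $s$.

To prove convexity, let $\bfw_1,\bfw_2$ be patterns for $b$ and let
$\theta\in{]0,1[}$. For large $S$ we divide the cube ${]0,S[}^d$ by the plane
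$s_0=\theta S$ into two boxes. Let $\chi_i$ be a smooth function with values in
$[0,1]$ and compact support in the $i$th box. We choose it equal to $1$ at
distance at least $1$ from the boundary of the box, with $|\nabla\chi_i|\le C$.
The periodic extension of
\[
\bfw_{b,0}+T_{\chi_1}(\bfw_1{-}\bfw_{b,0})+T_{\chi_2}(\bfw_2{-}\bfw_{b,0})
\]
is a pattern. Its cost and flux differ by $O(1/S)$ from the convex combinations
of those of $\bfw_1$ and $\bfw_2$. We remove the error in the flux by adding
$\bfw_{0,\tilde J}$ with $\tilde J=O(1/S)$. This changes the cost by $O(1/S)$.
\end{proof}

\subsection{Windows}

Let $\mathcal W_S$ be the set of distributional solutions $\bfw=(w,j,r)$ of
\eqref{eq:CEcell} on ${]0,S[}^d\times{]0,1[}$ with $w\in A$, $\nabla w,j\in L^2$,
$r\in L^1$, and finite cost. We impose no boundary conditions and call the
elements of $\mathcal W_S$ \emph{windows}. By $\sfc_S(\bfw)$ and $\sfJ_S(\bfw)$ we
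denote cost and flux, averaged over ${]0,S[}^d$. The pair of traces at $y=0,1$ is
$\operatorname{tr}w$. As $\Theta$ is superlinear, there are constants independent
of $S$ such that
\begin{equation}\label{eq:Super}
|\sfJ_S(\bfw)|\le\kappa\,\sfc_S(\bfw)+C_\kappa\qquad\text{for all }\kappa>0 .
\end{equation}

\begin{lemma}[Compactness]\label{le:Comp}
Let $\bfw_n\in\mathcal W_S$ have bounded cost. Then there is $\bfw\in\mathcal W_S$
such that, along a subsequence, $w_n\to w$ and
$\operatorname{tr}w_n\to\operatorname{tr}w$ in $L^2$, and
$(\nabla w_n,j_n,r_n)\rightharpoonup(\nabla w,j,r)$ in $L^2\times L^2\times L^1$.
Moreover, $\sfJ_S(\bfw_n)\to\sfJ_S(\bfw)$ and
$\sfc_S(\bfw)\le\liminf\sfc_S(\bfw_n)$.
\end{lemma}

\begin{proof}
Weak compactness follows from $\ell\ge c\,\Theta$. With respect to the time $s_0$,
the sequence $w_n$ is bounded in $L^2(H^1)$, and $\pl_{s_0}w_n$ is bounded in
$L^1(H^{-d})$. Simon's theorem gives compactness in $L^2(H^{3/4})$, and hence of
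the traces. Ioffe's theorem gives the last inequality.
\end{proof}

For $b\in A^2$ and $S,L\in\mathbb N$ we define
\begin{align}
\scrB_{S,L}(b,\xi)&=\sup_{\bfw\in\mathcal W_S}\Big(\langle\xi,\sfJ_S(\bfw)\rangle
-\sfc_S(\bfw)-L\fint|\operatorname{tr}w-b|\dd s\Big),\label{eq:BSL}\\
\sfM_*(b,J)&=\sup_{S,L,\xi}\big(\langle\xi,J\rangle-\scrB_{S,L}(b,\xi)\big).\nonumber
\end{align}
By \eqref{eq:Super}, $\scrB_{S,L}$ is finite. It is Lipschitz in $b$ and convex in
$\xi$. Hence, $\sfM_*$ is lsc on $A^2\times\Y$, and it suffices to use rational
$\xi$.

\begin{proposition}[Windows can be closed]\label{pr:Close}
We have $\sfM=\sfM_*$ on $A^2\times\Y$, and $\sfM$ is continuous on
$(A^\circ)^2\times\Y$. For each $\bar b\in(A^\circ)^2$ there is a modulus $\omega$
such that $b_\delta=(1{-}\delta)b+\delta\bar b$ satisfies
\begin{equation}\label{eq:MContr}
\sfM\big(b_\delta,(1{-}\delta)J\big)\le(1{+}\omega(\delta))\,\sfM_*(b,J)+\omega(\delta)
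\quad\text{for all }(b,J)\in A^2\times\Y .
\end{equation}
\end{proposition}

\begin{proof}
Steps 1 to 4 establish \eqref{eq:MContr}. We fix $b\in A^2$, $\xi$, and $\delta$, and
put $\beta(\xi)=\inf_{S,L}\scrB_{S,L}(b,\xi)$. We may assume $\beta(\xi)>-\infty$,
since otherwise $\sfM_*(b,\cdot)\equiv\infty$.

\STEP{Step 1: Windows with exact traces.} By \eqref{eq:Super}, almost optimal
windows in \eqref{eq:BSL} have cost and penalty bounded independently of $S$ and
$L$. Letting $L\to\infty$ and using Lemma \ref{le:Comp}, we find
$\bfw_S\in\mathcal W_S$ and a constant $\Lambda$ independent of $S$ with
\[
\operatorname{tr}w_S=b,\qquad \sfc_S(\bfw_S)\le\Lambda,\qquad
\langle\xi,\sfJ_S(\bfw_S)\rangle-\sfc_S(\bfw_S)\ge\beta(\xi).
\]

\STEP{Step 2: Contraction.} Let
$\bfw^\delta_S=(1{-}\delta)\bfw_S+\delta\bfw_{\bar b,0}$. This window has traces
$b_\delta$ and flux $(1{-}\delta)\sfJ_S(\bfw_S)$. Its density lies in the compact
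convex set $A_\delta=(1{-}\delta)A+\delta[\bar b_-,\bar b_+]\subset A^\circ$. By
\eqref{eq:Contr}, its cost is at most $(1{+}\omega)\sfc_S(\bfw_S)+\omega$, where
$\omega$ depends only on $\delta$ and $\bar b$.

\STEP{Step 3: Cutoff in a good frame.} Let $\rho(s)$ be the distance to the boundary
of ${]0,S[}^d$. Among the frames $\{n<\rho<n{+}1\}$ with $1\le n\le\sqrt S$ there is
one on which the integral of $\ell$ along $\bfw_S$ is at most
$\Lambda S^d/\lfloor\sqrt S\rfloor$. For this $n$ we set
\[
\chi=\min\{1,(\rho{-}n)_+\},\qquad
\hat\bfw_S=\bfw_{b_\delta,0}+T_\chi\big(\bfw^\delta_S-\bfw_{b_\delta,0}\big).
\]
The density of $\hat\bfw_S$ lies in $A_\delta$, where $\ell\le C_\delta(1{+}\Theta)$.
On $\{\rho>n{+}1\}$ we have $\hat\bfw_S=\bfw_S^\delta$, and on $\{\rho<n\}$ we have
$\hat\bfw_S=\bfw_{b_\delta,0}$. On the frame, \eqref{eq:Cut} gives
\[
\int_0^1\Theta(\nabla\hat w_S,\hat j_S,\hat r_S)\dd y
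\le C\Big(1+\int_0^1\Theta(\nabla w_S,j_S,r_S)\dd y\Big).
\]
The set $\{\rho<n{+}1\}$ has relative measure $O(S^{-1/2})$. Thus, the cost increases
by at most $C_\delta S^{-1/2}$. The flux changes by at most $CS^{-d}$ times the
integral of $1+|j_S|+|r_S|$ over this set. This tends to $0$ as $S\to\infty$,
because $\sfc_S(\bfw_S)\le\Lambda$ and $\Theta$ is superlinear.

\STEP{Step 4: Smoothing.} The periodic extension of $\hat\bfw_S$ solves
\eqref{eq:CEcell}. We replace $\hat r$ by $r^K=\hat r\,1_{\{|\hat r|\le K\}}$, add
$\int_0^y\Gamma(r^K{-}\hat r)\dd\tilde y$ to $\hat j_y$, and mollify in $s$. The result
is a pattern for $b_\delta$. For a fixed mollifier, the added term tends to $0$
uniformly as $K\to\infty$. Removing the mollification afterwards, we see from
\eqref{eq:Vitali} that cost and flux converge to those of $\hat\bfw_S$. Letting
$S\to\infty$ we obtain
\[
\scrB_\eff\Big(b_\delta,\frac{1{+}\omega}{1{-}\delta}\,\xi\Big)
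\ge(1{+}\omega)\beta(\xi)-\omega\qquad\text{for all }\xi .
\]
Now $\sfM(b_\delta,\cdot)$ is finite and convex, so it is the Legendre transform of
$\scrB_\eff(b_\delta,\cdot)$. Since $\sfM_*(b,\cdot)$ is the Legendre transform of
$\beta$, we arrive at \eqref{eq:MContr}.

\STEP{Step 5: Conclusion.} Let $b\in(A^\circ)^2$. Every translate of a pattern $\bfw$
restricts to a window. Averaging over the translates gives
$\langle\xi,\sfJ(\bfw)\rangle-\sfc(\bfw)\le\scrB_{S,L}(b,\xi)$, whence
$\sfM_*\le\sfM$. The converse follows from \eqref{eq:MContr} with $\bar b=b$ and
$\delta\to0$. So $\sfM$ is both upper and lower semicontinuous on
$(A^\circ)^2\times\Y$. Finally, $\sfM_*$ is lsc on $A^2\times\Y$, and by
\eqref{eq:MContr} its values are limits of interior values. Hence, it is the lsc
envelope of $\sfM$.
\end{proof}

\subsection{The BER structure}

For $u\in A^\circ$ we introduce the Fenchel gap
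\[
g(y,u,p,j,r)=\ell(y,u,p,j,r)+j{:}F''(u)p+\Gamma r{\cdot}F'(u)\ \ge\ 0 .
\]
It vanishes if and only if $j=-Dp$ and $r=\mathsf r(y,u)$.

\begin{proof}[Proof of Theorem \ref{th:BER}]
By Lemma \ref{le:M}, $\sfR(b,\cdot)$ is an even dissipation potential, and
$\sfR^*(b,\xi)=\scrB_\eff(b,\xi)+\sfM(b,0)$. Thus, all assertions follow once we have
shown $\scrB_\eff(b,-\mu(b))=0$.

\STEP{Step 1: $\scrB_\eff(b,-\mu(b))\le0$.} Let $\bfw$ be a pattern, and let $\zeta(y)$
be affine with boundary values $\mu(b)$. We test \eqref{eq:CEcell} with
$F'(w)-\zeta$, which vanishes at $y=0,1$. The term
$\pl_{s_0}(F(w)-\zeta{\cdot}w)$ has mean zero, and \eqref{eq:Port} gives
\begin{equation}\label{eq:Power}
\sfc(\bfw)+\langle\mu(b),\sfJ(\bfw)\rangle
=\fint\!\int_0^1g(y,w,\nabla w,j,r)\dd y\dd s\ \ge\ 0 .
\end{equation}

\STEP{Step 2: $\scrB_\eff(b,-\mu(b))\ge0$.} We construct a steady state by working
with the chemical potential, as in \cite{Jun15}. Let $\kappa\in{]0,1]}$. For
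$\nu\in C([0,1];\R^N)$ put $w=(F')^{-1}(\nu)$, and let $\mathcal T\nu$ be the unique
minimizer of
\[
\zeta\mapsto\int_0^1\Big(\tfrac12\pl_y\zeta{\cdot}(M(y,w){+}\kappa I)\pl_y\zeta
+\sum\nolimits_k\sigma_k(y,w)\sfC^*(\gamma_k{\cdot}\zeta)\Big)\dd y
\]
with boundary values $\mu(b)$. Comparison with the affine function gives
$\kappa\|\pl_y\mathcal T\nu\|_{L^2}^2\le C$, uniformly in $\nu$ and $\kappa$. So
$\mathcal T$ has relatively compact range in $C([0,1];\R^N)$, and it is continuous by
the uniqueness of minimizers. Schauder's theorem provides a fixed point
$\nu_\kappa=F'(w_\kappa)$.

Put $j_\kappa=-M\pl_y\nu_\kappa$, $r_\kappa=\mathsf r(y,w_\kappa)$, and
$\tilde j_\kappa=j_\kappa-\kappa\pl_y\nu_\kappa$, where fluxes are now purely normal.
The Euler--Lagrange equation is $\pl_y\tilde j_\kappa=\Gamma r_\kappa$. Since $g=0$
along $(w_\kappa,j_\kappa,r_\kappa)$, we find
\[
\int_0^1\ell(y,w_\kappa,\pl_yw_\kappa,j_\kappa,r_\kappa)\dd y
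\le-\int_0^1\big(\tilde j_\kappa{\cdot}\pl_y\nu_\kappa
+\Gamma r_\kappa{\cdot}\nu_\kappa\big)\dd y
=-\langle\mu(b),\mathbb P(\tilde j_\kappa,r_\kappa)\rangle .
\]
We have $\tilde j_\kappa-j_\kappa\to0$ in $L^2$. As $\Theta$ is superlinear, the left
side therefore stays bounded for $\kappa\to0$. Along a subsequence, $w_\kappa$
converges uniformly and $(\pl_yw_\kappa,j_\kappa,r_\kappa)$ converges weakly. By
Ioffe's theorem, the limit $(w,j,r)$ satisfies
$\int_0^1\ell\dd y\le-\langle\mu(b),J\rangle$ with $J=\mathbb P(j,r)$. Moreover,
$\pl_yj=\Gamma r$, so the limit is a window with traces $b$ for every $S$. Hence,
$\sfM(b,J)=\sfM_*(b,J)\le-\langle\mu(b),J\rangle$.
\end{proof}

\section{EDP-convergence}\label{se:EDP}

Throughout this section we write $X=(t,x')\in\Sigma_T$.

\subsection{Compactness and the lower bound}

\begin{proof}[Proof of Theorem \ref{th:EDP}(a,b)]
We may assume that $\mfD_\eps(u_\eps)$ is bounded and converges. Choose fluxes
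$(j_\eps,r_\eps)$ that attain the infimum in \eqref{eq:Deps} up to an error $\eps$.

\STEP{Step 1: The bulk.} On $\Omega_\slow$, the sequence $u_\eps$ is bounded in
$L^2(H^1)$ and $\pl_tu_\eps$ is bounded in $L^2(H^{-1})$. By Simon's theorem, a
subsequence converges to some $U$ in $L^2(H^{3/4})$. This proves (a) and shows that
the traces $b_\eps$ converge to $b$ in $L^2(\Sigma_T)$. We may also assume
$j_\eps\rightharpoonup j$ in the bulk. By Ioffe's theorem, the bulk integral is lsc
along this subsequence.

\STEP{Step 2: The continuity equation.} We set
\[
e_\eps(X)=\int_0^1\ell(y,u_\eps,\nabla_\eps u_\eps,j_\eps,r_\eps)\dd y,\qquad
J_\eps(X)=\mathbb P\big(j_\eps(X,\cdot),r_\eps(X,\cdot)\big).
\]
Since $\Theta$ is superlinear, $J_\eps$ is equi-integrable. So we may assume
$J_\eps\rightharpoonup J$ in $L^1(\Sigma_T;\Y)$, and $e_\eps\dd X$ converges weakly* to a
measure $\lambda$ on $\overline{\Sigma_T}$. In \eqref{eq:CEeps} we choose $\phi$ affine
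in $y$ inside the membrane. By \eqref{eq:Port}, the membrane integral then equals
$\int_{\Sigma_T}\langle(\phi|_{y=0},\phi|_{y=1}),J_\eps\rangle+O(\eps)$. Hence,
$(U,j,J)$ satisfies \eqref{eq:CE0}.

\STEP{Step 3: Sliding windows.} Fix $S$, $L$, $\xi$, and a nonnegative
$\chi\in C_{\mathrm c}(\Sigma_T)$. For small $\eps$ and $X\in\operatorname{supp}\chi$, the
map $(s,y)\mapsto(u_\eps,j_\eps,r_\eps)(X{+}\eps s,y)$ belongs to $\mathcal W_S$. By
\eqref{eq:BSL},
\[
\fint_{{]0,S[}^d}\Big(\big(e_\eps-\langle\xi,J_\eps\rangle\big)(X{+}\eps s)
+L\,\big|b_\eps(X{+}\eps s)-b(X)\big|\Big)\dd s\ \ge\ -\scrB_{S,L}(b(X),\xi).
\]
We multiply by $\chi(X)$ and integrate. In the first term we move the shift to
$\chi$, which is uniformly continuous. The penalty term tends to $0$, because
$b_\eps\to b$ in $L^1$ and translations are continuous in $L^1$. Thus,
\[
\int\chi\dd\lambda\ \ge\ \int\chi\,\big(\langle\xi,J\rangle-\scrB_{S,L}(b,\xi)\big)\dd X .
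\]
So the Lebesgue density of $\lambda$ is a.e.\ at least
$\langle\xi,J\rangle-\scrB_{S,L}(b,\xi)$. Taking the supremum over countably many
$(S,L,\xi)$ and using Proposition \ref{pr:Close}, we obtain
\begin{equation}\label{eq:lambda}
\lambda\ \ge\ \sfM(b,J)\dd X .
\end{equation}
Together with Steps 1 and 2 this proves (b).
\end{proof}

\subsection{Recovery sequences}

\begin{proof}[Proof of Theorem \ref{th:EDP}(c)]
Let $\mfD^+$ be the $\Gamma$-limsup of $\mfD_\eps$, which is lsc on
$L^2({]0,T[}\times\Omega_\slow)$. Let $(U,j,J)$ solve \eqref{eq:CE0}, and suppose that
the sum $\mathfrak I(U,j,J)$ of the two integrals in \eqref{eq:D0} is finite. In view
of (b), it suffices to show $\mfD^+(U)\le\mathfrak I(U,j,J)$.

\STEP{Step 1: Moving away from $\pl A$.} Fix $\bar u\in A^\circ$. The triple
$\big((1{-}\delta)U+\delta\bar u,(1{-}\delta)j,(1{-}\delta)J\big)$ solves \eqref{eq:CE0}.
By \eqref{eq:Contr} and \eqref{eq:MContr}, its value of $\mathfrak I$ is at most
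$(1{+}\omega)\mathfrak I(U,j,J)+C\omega$. So we may assume that $U$ takes values in a
compact convex subset of $A^\circ$.

\STEP{Step 2: Smoothing in $X$.} We reflect at $t=0$ and $t=T$, evenly for $U$ and oddly
for $(j,J)$, and mollify in $X$. This preserves \eqref{eq:CE0}. The bulk integral
converges by \eqref{eq:Vitali}. By Lemma \ref{le:M} we have $\Theta_0(J)\in L^1$, and
$\sfM$ evaluated at the mollified pair is bounded by the mollification of
$C(1{+}\Theta_0(J))$. As $\sfM$ is continuous, the interface integral converges too.
So we may assume that $b$ and $J$ are smooth on $\overline{\Sigma_T}$.

\STEP{Step 3: The membrane.} Let $\eta>0$. For $X_0\in\overline{\Sigma_T}$ we choose a
pattern $\bfw_{b(X_0),J(X_0)}+\bfv$ with flux $J(X_0)$ and with cost less than
$\sfM(b(X_0),J(X_0))+\eta$. For $X$ in a small closed ball around $X_0$, the sum
$\bfw_{b(X),J(X)}+\bfv$ is a pattern with cost less than $\sfM(b(X),J(X))+\eta$. By
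compactness, we obtain finitely many disjoint open sets $O_i$ that cover $\Sigma_T$ up
to a null set, each contained in such a ball, with correctors $\bfv_i=(v_i,j_i,r_i)$.

Take $\chi_i\in C_{\mathrm c}^\infty(O_i;[0,1])$, and let $w_b$ be the density of
$\bfw_{b(X),J(X)}$. Using a local chart of $\Sigma$ on each $O_i$, we define in the
membrane
\[
(u_\eps,j_\eps,r_\eps)(X,y)=\bfw_{b(X),J(X)}(y)
+\sum\nolimits_i\chi_i(X)\,\bfv_i(X/\eps,y)-\eps\,(0,Z_\eps e_y,0),
\]
where
\[
Z_\eps=\int_0^y\Big(\pl_tw_b+\sum\nolimits_i\big(\pl_t\chi_i\,v_i
+j_i'\nabla_{x'}\chi_i\big)\Big)\dd\tilde y
\]
is bounded uniformly in $\eps$. Then $\eps\pl_tu_\eps+\DIV_\eps j_\eps=\Gamma r_\eps$, the
traces of $u_\eps$ equal $b$, and $u_\eps$ stays in a compact subset of $A^\circ$. Up to
a uniform error $O(\eps)$, the gradient $\nabla_\eps u_\eps$ is the cell gradient of
$w_b+\sum\chi_iv_i$ at $s=X/\eps$. Averaging the periodic variable gives
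\[
\limsup_{\eps\to0}\int_{\Sigma_T}\!\int_0^1\ell\dd y\dd X
\le\int_{\Sigma_T}\sfM(b,J)\dd X+\eta T+C\,\big|\{\textstyle\sum_i\chi_i\ne1\}\big| .
\]
The constant $C$ does not depend on the $\chi_i$, so we can make the last term smaller
than $\eta$.

By \eqref{eq:CEcell}, $\pl_yj_{i,y}$ is continuous in $s$ with values in $L^2(0,1)$. So
the traces of $j_{i,y}$ at $y=0,1$ are continuous and periodic, and their means are
given by $\sfJ(\bfv_i)=0$. Therefore, the traces $J_\eps^\pm$ of $j_{\eps,y}$ are
uniformly bounded and converge weakly* to $J_\pm$.

\STEP{Step 4: The bulk.} The bulk has to absorb the oscillating flux
$J_\eps^\pm-J_\pm$. Let $\psi_\eps^\pm$ solve
\[
\pl_t\psi_\eps^\pm-\Delta_{x'}\psi_\eps^\pm=J_\eps^\pm-J_\pm\ \text{ in }\Sigma_T,\qquad
\psi_\eps^\pm|_{t=0}=0 .
\]
The heat kernel and its gradient are integrable on $\Sigma_T$. Hence, $\psi_\eps^\pm$ and
$\nabla_{x'}\psi^\pm_\eps$ are equicontinuous and tend to $0$ pointwise, thus uniformly.

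Take $\varphi\in C_{\mathrm c}^\infty({]{-}1,2[};[0,1])$ with $\varphi=1$ near $[0,1]$.
With the sign $-$ for $y<0$ and the sign $+$ for $y>1$, we set
\[
u_\eps=U-\psi_\eps^\pm\,\pl_y\varphi,\qquad
j_\eps=j+\big(\pl_y\varphi\,\nabla_{x'}\psi_\eps^\pm,\ \varphi\,(J_\eps^\pm{-}J_\pm)\big).
\]
This pair solves the continuity equation and has the traces $b$ and the normal fluxes
$J_\eps^\pm$. Together with Step 3 we obtain \eqref{eq:CEeps}. In the bulk,
$u_\eps\to U$ uniformly and in $L^2(H^1)$, and
$\limsup\|j_\eps{-}j\|_{L^2}\le C\|\varphi\|_{L^2(\Omega_\slow)}$ with $C$ independent of
$\varphi$. We shrink the support of $\varphi$ and then let $\eta\to0$. This gives
$\mfD^+(U)\le\mathfrak I(U,j,J)$.
\end{proof}

\subsection{Convergence of solutions}

We call $u_\eps$ an \emph{EDI solution} of \eqref{eq:PDE} if there are fluxes with
\eqref{eq:CEeps} such that, for a.e.\ $t$, the sum of $\mathcal E_\eps(u_\eps(t))$ and the
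integral in \eqref{eq:Deps} over $[0,t]$ is at most $\mathcal E_\eps(u_\eps(0))$. Here
$u_\eps$ is taken to be weakly continuous in time. We do not discuss the existence of
such solutions.

\begin{corollary}[The transmission condition]
Let $u_\eps$ be EDI solutions with $u_\eps(0)\to U^0$ in $L^2(\Omega_\slow)$. Then a
subsequence converges to some $U$ with $U(0)=U^0$. There are fluxes $(j,J)$ with
\eqref{eq:CE0} such that the energy-dissipation inequality for $(E,\mathcal R_\eff)$ holds
for a.e.\ final time. Moreover, $j=-D\nabla U$ a.e.\ on $\{U\in A^\circ\}$, and
\begin{equation}\label{eq:Trans}
J\in\pl\sfR^*(b,-\mu(b))\qquad\text{a.e.\ on }\{b\in(A^\circ)^2\}.
\end{equation}
\end{corollary}

\begin{proof}
As $F$ is bounded, so is $\mfD_\eps(u_\eps)$. In the bulk, $u_\eps$ is equicontinuous in
$H^{-1}$, so $u_\eps(t)\rightharpoonup U(t)$ for all $t$ along a subsequence. Let
$\mathfrak I_t$ be the functional $\mathfrak I$ on $[0,t]$. The proof of the lower bound,
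in particular \eqref{eq:lambda}, yields $E(U(t))+\mathfrak I_t(U,j,J)\le E(U^0)$ for
a.e.\ $t$.

Let $(U_\delta,j_\delta,J_\delta)$ be the triple from Step 1 of the preceding proof. We
mollify it as in Step 2 and test \eqref{eq:CE0} with $F'$ of the mollified density. Then we
remove the mollification, using the weak lower semicontinuity of $E$ at $t=0$. For a.e.\
$t$ we obtain
\[
\int_0^t\Big(\int_{\Omega_\slow}\!\!j_\delta{:}\nabla F'(U_\delta)\dd x
+\int_\Sigma\langle\mu(b_\delta),J_\delta\rangle\dd x'\Big)\dd\tau
\le E(U_\delta(t))-E(U_\delta(0)).
\]
Now add $\mathfrak I_t(U_\delta,j_\delta,J_\delta)$ to both sides and let $\delta\to0$ along a
sequence. By \eqref{eq:Contr} and \eqref{eq:MContr}, the limsup of the right side is at
most $0$. The integrands on the left become
\[
\tfrac12(j_\delta{+}D\nabla U_\delta){:}M^{-1}(j_\delta{+}D\nabla U_\delta)
\quad\text{and}\quad\sfM(b_\delta,J_\delta)+\langle\mu(b_\delta),J_\delta\rangle ,
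\]
and both are nonnegative. Fatou's lemma and Theorem \ref{th:BER} finish the proof.
\end{proof}

\section{Comparison with the NESS theory}\label{se:NESS}

In this section $b\in(A^\circ)^2$ is fixed.

\subsection{Global saddle points}

For $w\in H^1(0,1;A^\circ)$ and $\zeta\in H^1(0,1;\R^N)$, the B-function in
\eqref{eq:Bred} is
\[
\frakB(w,\zeta)=\int_0^1\Big(\tfrac12\pl_y\zeta{\cdot}M\pl_y\zeta
-\tfrac12\pl_yw{\cdot}G\pl_yw
+\sum\nolimits_k\big(\sigma_k\sfC^*(\gamma_k{\cdot}\zeta)-h_k\big)\Big)\dd y .
\]
Below, $w$ and $\zeta$ always have the boundary values $b$ and $\xi$.

\begin{proposition}[Saddle-point bounds]\label{pr:Sandwich}
The value $\scrB_\red(b,\xi)$ is the supremum of
$\langle\xi,\sfJ(\bfw)\rangle-\sfc(\bfw)$ over all patterns that are independent of $s$.
In every dimension,
\[
\scrB_\red(b,\xi)=\sup_w\inf_\zeta\frakB(w,\zeta)\ \le\ \scrB_\eff(b,\xi)\ \le\
\inf_\zeta\sup_w\frakB(w,\zeta).
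\]
In particular, $\scrB_\eff(b,\xi)=\scrB_\red(b,\xi)$ if $\frakB$ has a global saddle point
for these boundary values.
\end{proposition}

\begin{proof}
For a pattern $\bfw$, the averages over $s$ satisfy $\pl_y\bar j_y=\Gamma\bar r$. So for every
$\zeta$ we have
$\langle\xi,\sfJ(\bfw)\rangle=\fint\int(j_y{\cdot}\pl_y\zeta+\Gamma r{\cdot}\zeta)$. We drop the
tangential terms in $\ell$ and use the Young--Fenchel inequality to get
\[
\langle\xi,\sfJ(\bfw)\rangle-\sfc(\bfw)\le\fint\frakB(w(s,\cdot),\zeta)\dd s .
\]
This proves the upper bound. Conversely, for a profile $w$ let $\zeta$ minimize
$\frakB(w,\cdot)$, and put $j=M\pl_y\zeta\,e_y$ and
$r_k=\sigma_k(\sfC^*)'(\gamma_k{\cdot}\zeta)$. By the Euler--Lagrange equation, $(w,j,r)$ is a
pattern independent of $s$, and it gives equality in the last display.
\end{proof}

\subsection{Statistical steady states}

We now describe the set in \eqref{eq:Trans} by the dynamics of the layer with frozen
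boundary values. An \emph{entire solution} is a solution of \eqref{eq:CEcell} on
$\R^d\times{]0,1[}$ with locally finite cost, traces $b$, and
\[
j=-D(y,w)\nabla w,\qquad r=\mathsf r(y,w)\qquad\text{a.e.}
\]
We equip the triples $(w,j,r)$ with the topology of
$L^2_{\mathrm{loc}}\times H^{-d-1}_{\mathrm{loc}}\times H^{-d-1}_{\mathrm{loc}}$, where the
localization refers to $s$.

\begin{definition}[Statistical steady states]
A \emph{statistical steady state} is a probability measure on entire solutions that is
invariant under translations in $s$ and satisfies $\mathbb E\sfc_1<\infty$ and the mean
energy-dissipation inequality
$\mathbb E\sfc_1\le-\langle\mu(b),\mathbb E\sfJ_1\rangle$. Here $\mathbb E$ denotes the
expectation.
\end{definition}

By \eqref{eq:Power}, every pattern that solves the equations of the layer generates such a
measure. This includes positive NESS, temporal oscillations, and stationary or traveling
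periodic structures along the membrane.

\begin{theorem}[The transmission law is the averaged dynamics]\label{th:Stat}
We have $J\in\pl\sfR^*(b,-\mu(b))$ if and only if $J=\mathbb E\sfJ_1$ for some statistical
steady state.
\end{theorem}

\begin{proof}
Consider a statistical steady state and let $J=\mathbb E\sfJ_1$. By invariance,
$\mathbb E\sfc_S$ and $\mathbb E\sfJ_S$ do not depend on $S\in\mathbb N$. Taking expectations in
\eqref{eq:BSL} gives $\sfM(b,J)=\sfM_*(b,J)\le\mathbb E\sfc_1\le-\langle\mu(b),J\rangle$. With
\eqref{eq:Power} and Theorem \ref{th:BER} we conclude $J\in\pl\sfR^*(b,-\mu(b))$.

Conversely, let $\bfw_n$ be patterns with flux $J$ and
$\sfc(\bfw_n)\to\sfM(b,J)=-\langle\mu(b),J\rangle$. By \eqref{eq:Power}, the mean of $g$ along
$\bfw_n$ tends to $0$. The functions $M$, $\sigma_k$, and $\mathsf r_k$ are bounded, and the
second derivative of $r\mapsto\sigma\sfC(r/\sigma)$ is $2(r^2{+}4\sigma^2)^{-1/2}$. Hence,
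\[
g\ge c\,|j+Dp|^2+c\min\{|r{-}\mathsf r|,|r{-}\mathsf r|^2\}.
\]
Let $\mathsf P_n$ be the law of a translate of $\bfw_n$ that is chosen uniformly in a period,
and let
\[
\mathrm{res}(\bfw)=\int_{{]0,1[}^d}\!\int_0^1\big(|j+D\nabla w|+|r-\mathsf r(y,w)|\big)\dd y\dd s .
\]
Then $\mathsf P_n$ is invariant, and the expectation of $\mathrm{res}$ under $\mathsf P_n$ tends
to $0$.

We set the cost on a cube to $+\infty$ unless the triple solves \eqref{eq:CEcell} there and has
traces $b$. By Lemma \ref{le:Comp}, these costs are lsc, and bounds for them on all cubes
${]{-}m,m[}^d$, $m\in\mathbb N$, define a compact set. So $(\mathsf P_n)$ is tight by
Chebyshev's inequality. A limit point $\mathsf P$ is invariant, and its expected cost on every
cube is at most $\sfM(b,J)$.

For $\kappa>0$, the functionals $\kappa\sfc_1+\mathrm{res}$ and
$\kappa\sfc_1\pm\langle\xi,\sfJ_1\rangle$ are bounded below by \eqref{eq:Super}. They are lsc by
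Lemma \ref{le:Comp} and the continuity of $D$ and $\mathsf r$. Under $\mathsf P$ we thus have
\[
\mathbb E\,\mathrm{res}\le\kappa\sfM(b,J),\qquad
\pm\langle\xi,\mathbb E\sfJ_1-J\rangle\le\kappa\sfM(b,J).
\]
Letting $\kappa\to0$ shows that $\mathsf P$ is a statistical steady state with mean flux $J$.
\end{proof}

\subsection{A membrane for which the NESS formula fails}

Let $N=d=1$, $A=[0,1]$, and $F'(u)=\mu=\log(u/(1{-}u))$, and let there be no reactions. We
choose two continuous, positive functions $m_1(\mu)$ and $m_2(\mu)$ that are proportional to
$u(1{-}u)$ for large $|\mu|$ and satisfy
\begin{gather*}
m_1=1\text{ on }[-1,1],\qquad m_1\le m_1(1.001)=1000,\\
m_2\le m_2(0)=1,\qquad\int_\R m_2\dd\mu\le0.1 .
\end{gather*}
The membrane has two layers, with $M=\eta\,m_1$ for $0<y<\eta$ and $M=(1{-}\eta)m_2$ for
$\eta<y<1$. This is a special case of Example \ref{ex:MS}.

\begin{theorem}[Periodic patterns beat all steady profiles]\label{th:Counter}
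For $b=(\frac12,\frac12)$, $\xi=(0,6)$, and all sufficiently small $\eta$ we have
\[
\scrB_\red(b,\xi)<9.31<9.6<\scrB_\eff(b,\xi).
\]
\end{theorem}

Both functions vanish at $\xi=0$. Hence, \eqref{eq:Bred} gives a dissipation potential that
differs from the true one. The mechanism is as follows. The first layer prefers to alternate
between a small and a large flux, while the second prefers a constant flux. A steady profile
forces the same flux on both, but the storage capacity of the second layer decouples them.

\begin{proof}
We stretch both layers to unit length, so that they become $0<z<1$ and $1<z<2$, and we rescale
the time $s$. The cost density in layer $i$ is then
$\frac{j^2}{2m_i}+\frac{m_i}2(\pl_z\mu)^2$. The continuity equations are $\pl_sw+\pl_zj=0$ in the
first layer and $\Lambda\pl_sw+\pl_zj=0$ in the second, where $\Lambda=(1{-}\eta)/\eta$. The
boundary values are $\mu=0$.

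\STEP{Step 1: Steady profiles.} Let the flux be a constant $j$, and let $\mu_1$ be the value of
$\mu$ at $z=1$. In the second layer,
\[
\frac{j^2}{2m_2}+\frac{m_2}2(\pl_z\mu)^2
\ge\frac{j^2}2+|j|\,|\pl_z\mu|\sqrt{1{-}m_2}
\ge\frac{j^2}2+|j|\,|\pl_z\mu|\,(1{-}m_2).
\]
So this layer costs at least $j^2/2+|j|(|\mu_1|-0.1)$. If $\mu$ stays in $[-1,1]$ in the first
layer, that layer costs at least $j^2/2$. Otherwise it costs at least
$|j|\int_0^1|\pl_z\mu|\dd z\ge|j|(2-|\mu_1|)$. In both cases the total cost is at least
\[
\min\{j^2/2,\,2|j|\}+j^2/2-0.1\,|j| .
\]
By Proposition \ref{pr:Sandwich},
$\scrB_\red(b,\xi)\le\max\{6.1^2/4,\ 4.1^2/2\}<9.31$.

\STEP{Step 2: The first layer.} We regard the first layer as a membrane with boundary values
$\mu=0$. The profile $\mu\equiv0$ with $j=2$ has cost $2$. For $j=22$ we let $\mu$ rise from $0$ to
$1.001$ with $m_1\pl_z\mu=22$, stay there, and return symmetrically. Each transition has width
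$\frac1{22}\int_0^{1.001}m_1\dd\mu\le\frac1{11}$ and cost $22\cdot1.001$. The plateau costs at most
$22^2/2000$. So the total is less than $45$. Since $0.9\cdot2+0.1\cdot22=4$, the convexity in Lemma
\ref{le:M} provides a pattern in the first layer with flux $4$ and cost less than
$0.9\cdot2+0.1\cdot45=6.3$. Its flux at $z=1$ is $4+f(s)$, where $f$ is smooth and periodic with
mean zero.

\STEP{Step 3: The second layer.} Take a smooth $\varphi$ with $\varphi=1$ near $z=1$ and $\varphi=0$
near $z=2$. We extend the pattern by
\[
j=4+f(s)\varphi(z),\qquad w=\frac12-\frac1\Lambda\,\pl_z\varphi(z)\int_0^sf(\tau)\dd\tau .
\]
For large $\Lambda$ this gives a pattern for the whole membrane with flux $(4,4)$. As
$\Lambda\to\infty$, the cost in the second layer tends to
$8+\frac12\fint f^2\dd s\int_1^2\varphi^2\dd z$, which is less than $8.1$ for a suitable $\varphi$.
Hence, $\scrB_\eff(b,\xi)>24-6.3-8.1=9.6$ for small $\eta$.
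\end{proof}

\appendix
\section{Classical tools and the Maxwell--Stefan example}\label{se:App}

We used the following two results.

\emph{Ioffe's theorem} \cite{Iof77}. On a bounded domain, let $f(x,u,q)\in[0,\infty]$ be Borel
measurable, lsc in $(u,q)$, and convex in $q$. If $u_n\to u$ and $q_n\rightharpoonup q$ in $L^1$, then
$\int f(x,u,q)\le\liminf\int f(x,u_n,q_n)$.

\emph{Simon's theorem} \cite[Cor.\,4]{Sim87}. Let $B_0\subset B\subset B_1$ be Banach spaces, where the
first embedding is compact and the second is continuous. A bounded subset of $L^2(0,T;B_0)$ whose time
derivatives are bounded in $L^1(0,T;B_1)$ is relatively compact in $L^2(0,T;B)$.

\begin{lemma}
Example \ref{ex:MS} satisfies \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
Condition (A1) and the conditions on $\sigma_k$ and $\mathsf r_k$ are immediate, and
$h_k=2a_k\big((u/u^*)^{\alpha_k/2}-(u/u^*)^{\beta_k/2}\big)^2$ is continuous on $A$.

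For $j,p\in\R^N$ we define $j_0,p_0$ by $\sum_{i=0}^Nj_i=\sum_{i=0}^Np_i=0$, and we put
$\hat\jmath_i=j_i/\sqrt{u_i}$ and $\hat p_i=p_i/\sqrt{u_i}$. Both vectors are orthogonal to
$\sqrt u\in\R^{N+1}$. Define the symmetric matrix $B(y,u)$ by
\[
v{\cdot}Bv=\sum_{i<l}f_{il}\big(\sqrt{u_l}\,v_i-\sqrt{u_i}\,v_l\big)^2+(\sqrt u{\cdot}v)^2 .
\]
It is continuous for $u\in A$ and satisfies $B\sqrt u=\sqrt u$. Lagrange's identity gives
$B\ge\min\{1,\min f_{il}\}\,I$. Since $j{\cdot}F''p=\hat\jmath{\cdot}\hat p$, duality yields
\[
j{\cdot}M^{-1}j=\hat\jmath{\cdot}B\hat\jmath,\qquad p{\cdot}Gp=\hat p{\cdot}B^{-1}\hat p .
\]
Hence, $M$ is bounded, $G\ge cI$, and $\delta^2G(y,u_\delta)\le C\delta I$.

The relation $j=-Dp$ is equivalent to $B\hat\jmath=-\hat p$, that is, to $\tilde Bj=-p$ with
$\tilde B=\operatorname{diag}(\sqrt u)\,B\operatorname{diag}(\sqrt u)^{-1}$. The off-diagonal entries of
$\tilde B$ are $(1{-}f_{il})u_i$, and $\det\tilde B=\det B\ge c$. So $D$ extends continuously to $A$.

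The two remaining inequalities in (A3) follow from
\[
TB(y,u_\delta)^{\pm1}T\le(1{+}\omega(\delta))B(y,u)^{\pm1}
\qquad\text{with }T=\operatorname{diag}\big(\sqrt{u_i/u_{\delta,i}}\big).
\]
Suppose that this fails, with a fixed positive excess, along a sequence with $\delta\to0$. We may assume that
$(y,u,T)$ converges. In the limit, $0\le T\le I$, and $T_{ii}=1$ whenever $u_i>0$. If $u_i=0$, then the $i$th
row and column of $B(y,u)^{\pm1}$ vanish off the diagonal. Therefore
$TB(y,u)^{\pm1}T\le B(y,u)^{\pm1}$, which is a contradiction.
\end{proof}

\end{document}
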